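\documentclass[prd,amssymb,amsmath,nofootinbib]{revtex4}

\newcommand{\e}{{\mathrm{e}}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Tails of Probability Distributions for Time Averaged Quantum Stress Tensors:\\
Exact Asymptotics and the Role of Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The probability of a large vacuum fluctuation of a time averaged quantum stress tensor depends on the sampling function. When the Fourier transform of that function is nonnegative and decays as $\exp(-\beta|\omega|^\alpha)$, with $0<\alpha<1$, Fewster and Ford inferred from approximate high moments that the distribution in four dimensions has a tail $c_0x^b\exp(-ax^{\alpha/3})$. They attributed this slow decay to the finite duration of the measurement. Here we study the probability of exceeding $x$, with no assumption on the form of the distribution. We prove that their prediction for it is correct, including all constants, if and only if $\alpha<2/3$. Otherwise the exponent has an additional positive term of order $x^{\alpha-2/3}$, which we calculate, and we obtain the full asymptotic formula for $\alpha<4/5$. We also prove that finite duration does not by itself cause the slow decay. For a class of smooth compactly supported functions that includes the usual bump functions, the logarithm of the probability is of order $-x^{1/3}$, whatever the rate of switching. This is the same power as for Lorentzian averaging.
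\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A time averaged linear field has a Gaussian distribution in the vacuum state, so its variance determines the probability of large fluctuations. Quadratic operators, such as the energy density, behave quite differently. The basic example is
\begin{equation}
T=\int_{-\infty}^\infty dt\,f(t)\,{:}\dot\varphi^2{:}(t,{\bf x})\,,
\end{equation}
where $\varphi$ is a massless scalar field in four-dimensional Minkowski spacetime and $f$ is a sampling function. We set $\hbar=c=1$, fix a unit of time, and write $P_>(x)$ for the probability that a vacuum measurement of $T$ gives a result greater than $x$.

In two-dimensional conformal field theory, the distribution of the averaged stress tensor is known in closed form for several families of sampling functions~\cite{FFR10,FH19,AF19}. In four dimensions, the analytic results come from the moments $\mu_n=\langle T^n\rangle$. For Lorentzian sampling, Fewster, Ford and Roman~\cite{FFR12} found that these grow as $(3n)!$, corresponding to a tail of the type $\exp(-ax^{1/3})$. They also gave bounds on any distribution with such moments.

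Fewster and Ford~\cite{FF15} then considered measurements of finite duration. They constructed smooth compactly supported functions whose Fourier transforms are nonnegative and decay as $\exp(-\beta|\omega|^\alpha)$, with $0<\alpha<1$. By selecting one term in $\mu_n$, approximating it, and matching the result to an assumed form of the probability density, they obtained
\begin{equation}
P(x)\sim c_0\,x^b\,\e^{-ax^{\alpha/3}}
\label{eq:FF}
\end{equation}
with explicit constants. They concluded that averaging over a finite interval gives a heavier tail than Lorentzian averaging, with a power set by the rate of switching. Equation~\eqref{eq:FF} has since been supported by numerical diagonalization~\cite{SFF18}, extended to spacetime averages~\cite{FF20,WFS21}, and applied to barrier penetration~\cite{HF17}.

As far as we know, Eq.~\eqref{eq:FF} has not been proved. The rigorous estimates of Ref.~\cite{FF15} are not uniform in $n$, and the moments grow too rapidly for the Hamburger or Stieltjes uniqueness criteria to apply. It has also remained unclear whether the conclusion extends to compactly supported functions with oscillating transforms.

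This paper addresses both questions, and the results are stated in Sec.~\ref{sec:sampling}. For the class of Ref.~\cite{FF15}, the integrated form of Eq.~\eqref{eq:FF} holds precisely when $\alpha<2/3$. We give the correct asymptotic formula for $\alpha<4/5$, and an estimate of $\log P_>(x)$ for every $\alpha$. For a class of functions that are analytic between the switching times, the power $\alpha/3$ is replaced by $1/3$. Section~\ref{sec:moments} treats the high moments, and for the first class it determines the vector $T^n\vac$ as well as its norm. In Sec.~\ref{sec:tail} we apply the resolvent of $T$ to this vector, which gives the tail without solving a moment problem. The results are discussed in Sec.~\ref{sec:sum}, and the longer estimates are proved in two appendices.

\section{Two Classes of Sampling Functions}
\label{sec:sampling}

\subsection{General setting}

Fix an odd integer $p\ge3$ and a constant $B>0$, and let
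\begin{equation}
\phi(t)=\sqrt{B/2}\int_0^\infty d\omega\,\omega^{p/2}
\left[a(\omega)\e^{-i\omega t}+a^\dagger(\omega)\e^{i\omega t}\right],
\qquad [a(\omega),a^\dagger(\xi)]=\delta(\omega-\xi)\,.
\end{equation}
The choice $p=3$, $B=1/(2\pi^2)$ gives $\dot\varphi$ at a fixed spatial point. With $\hat f(\omega)=\int dt\,\e^{-i\omega t}f(t)$, the operator $T=\int dt\,f\,{:}\phi^2{:}$ is $T_0+V$, where
\begin{align}
T_0&=\int d\omega\,d\xi\,A(\omega,\xi)\,a^\dagger(\omega)a(\xi)\,, &
A(\omega,\xi)&=B(\omega\xi)^{p/2}\hat f(\xi-\omega)\,,\\
V&=\frac12\int d\omega\,d\xi\,K(\omega,\xi)\,a^\dagger(\omega)a^\dagger(\xi)+\text{h.c.}\,, &
K(\omega,\xi)&=B(\omega\xi)^{p/2}\hat f(-\omega-\xi)\,.
\end{align}
Norms of functions and kernels will be $L^2$ norms. If $\Psi$ contains at most $n$ particles, then
\begin{equation}
\|V\Psi\|\le(n+2)\,\|K\|\,\|\Psi\|\,.
\label{eq:Vbound}
\end{equation}

For integer $n$, let ${\mathfrak h}_n$ be the $L^2$ space on $(0,\infty)$ with weight $(1+\omega)^{2n}$. In all our cases $\hat f$ decays faster than any power. Thus $A$ is bounded from ${\mathfrak h}_{n+p}$ to ${\mathfrak h}_n$, and $K$ is Hilbert--Schmidt between any two of these spaces. It follows that $T$ preserves the domain of finite-particle vectors whose wave functions are square integrable against every polynomial weight. If $f$ is even, $T$ commutes with complex conjugation and so has self-adjoint extensions~\cite{FFR12}. Each defines a vacuum distribution $P$, and we will not need to know whether the extension is unique.

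The letters $c$ and $C$ denote positive constants that may change from line to line. They do not depend on the frequencies or on the order of the moment. The symbol $\sim$ means that a ratio tends to one, and $\asymp$ that it lies between two positive constants.

\subsection{Functions with nonnegative transforms}

The first class contains the functions for which Eq.~\eqref{eq:FF} was derived. We suppose that $f$ is real, even and integrable, that $\hat f\ge0$, and that
\begin{equation}
\hat f(\omega)=\gamma\,\e^{-\beta|\omega|^\alpha}\left[1+O(|\omega|^{\alpha-1})\right]
\qquad(|\omega|\to\infty)\,,
\label{eq:f-asy}
\end{equation}
where $\beta,\gamma>0$ and $0<\alpha<1$. Define
\begin{equation}
\Lambda=2\pi Bf(0)\,,\qquad \gamma_1=\frac{\gamma}{2\pi f(0)}\,,\qquad
\sigma^2=-\frac{f''(0)}{f(0)}>0\,,
\end{equation}
and
\begin{equation}
\Ec(W)=2\beta W^\alpha-\frac{\sigma^2(\alpha\beta)^3}{3p}\,W^{3\alpha-2}\,.
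\label{eq:E}
\end{equation}

\begin{theorem}\label{thm:main}
Let $f$ be in the first class, and put $W=(x/\Lambda)^{1/p}$. The following hold as $x\to\infty$, for every self-adjoint extension of $T$.

(a) If $\alpha<4/5$, then
\begin{equation}
P_>(x)\sim\frac{p!\,\gamma_1^2}{(2\alpha\beta)^{p+2}}\;W^{2-(p+2)\alpha}\,\e^{-\Ec(W)}\,.
\label{eq:main}
\end{equation}

(b) For every $\alpha$, $\;\log P_>(x)=-\Ec(W)+O(W^{\alpha/2}+W^{5\alpha-4})$.

(c) If $\alpha>2/3$, then $P_>(x)\,\e^{2\beta W^\alpha}$ is not bounded by any power of $x$.
\end{theorem}

Integrating the density proposed in Sec.~IV of Ref.~\cite{FF15} gives exactly Eq.~\eqref{eq:main}, but without the second term in $\Ec$. That prediction for $P_>$ is therefore correct for $\alpha<2/3$. It misses a constant factor at $\alpha=2/3$, and an unbounded factor for $\alpha>2/3$.

\subsection{Functions analytic between the switching times}
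\label{sec:bump}

The second class consists of smooth functions $f\ge0$, not identically zero, that are supported in an interval $[t_-,t_+]$ and obey
\begin{equation}
|f^{(j)}(t)|\le C\,j!\,r(t)^{p+1-j}\qquad(j\ge0,\ t_-<t<t_+)\,,
\label{eq:analytic}
\end{equation}
where $r(t)=c\min\{t-t_-,t_+-t\}\le1$. By Cauchy's inequalities, it is enough that $f$ extend holomorphically to each disc $|z-t|\le r(t)$ and be bounded there by $Cr(t)^{p+1}$.

\begin{theorem}\label{thm:bump}
If $f$ is in the second class, any probability distribution with the moments $\mu_n$ satisfies
\begin{equation}
\e^{-Cx^{1/p}}\le P_>(x)\le\e^{-cx^{1/p}}
\label{eq:bump}
\end{equation}
for all sufficiently large $x$.
\end{theorem}

The class contains the bump functions $\exp[-(1-t^2)^{-\nu}]$ on $|t|<1$, for every $\nu>0$. Indeed, $(1-z^2)/(1-t^2)$ is close to one on the disc if $c$ is small.

It also contains the functions $H(t)=s_\alpha(\delta+t)s_\alpha(\delta-t)$ of Ref.~\cite{FF15}. Here $s_\alpha$ is the positive stable density, which vanishes for $t\le0$ and is given for $t>0$ by the Laplace inversion integral
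\begin{equation}
s_\alpha(t)=\frac{1}{2\pi t}\int_{-\infty}^\infty dy\,
\exp\left[1+iy-\left(\frac{1+iy}{t}\right)^{\alpha}\right].
\end{equation}
This expression is holomorphic in a narrow sector about the positive axis, and vanishes there to all orders as $t\to0$. Hence Eq.~\eqref{eq:analytic} holds.

The transform $\hat H$ oscillates inside a stretched exponential envelope of index $\alpha$. In Ref.~\cite{FF15} the oscillations were removed by forming $L(t)=2\cos^2(\pi t/4\delta)\,(H*H)(t)$, which was shown to lie in our first class. Our theorems show that this step changes the power in the tail. For $p=3$ and $\alpha=1/2$, $-\log P_>(x)$ is of order $x^{1/3}$ for $H$, and of order $x^{1/6}$ for $L$.

\section{High Moments}
\label{sec:moments}

\subsection{Asymptotic Form of the Two-Particle Contribution}

Whenever $f$ is in the first class, we divide $T$ by $\Lambda$. Then
\begin{equation}
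A(\omega,\xi)=(\omega\xi)^{p/2}q(\omega-\xi)\,,\qquad
K(\omega,\xi)=(\omega\xi)^{p/2}q(\omega+\xi)\,,
\end{equation}
where $q=\hat f/[2\pi f(0)]$ is an even probability density of variance $\sigma^2$. On two-particle states $T_0$ acts as $\Ac=A\otimes1+1\otimes A$, and we begin with $\Ac^mK$. The relevant frequency $\Omega=\Omega_m$ and the small parameter $\varepsilon$ are defined by
\begin{equation}
\alpha\beta\,\Omega_m^\alpha=pm\,,\qquad \varepsilon=m/\Omega\asymp\Omega^{\alpha-1}\,.
\end{equation}
Fix $0<\theta<\min\{\frac12,1-\alpha\}$, requiring also $\theta<1-5\alpha/4$ if $\alpha<4/5$, and put
\begin{equation}
\eta_m=m^{-1/2}+\varepsilon\,\Omega^\theta\,.
\end{equation}
Thus $\eta_m\to0$ in all cases, and $\eta_m=o(m^{-1/4})$ if $\alpha<4/5$. The next result is proved in Appendix~\ref{appx:iter}.

\begin{theorem}\label{thm:pair}
There are positive numbers $U=U_m$, $\Delta=\Delta_m$ and $N_m$ such that, in norm,
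\begin{equation}
\Ac^mK=N_m\left[g_1\otimes g_2+g_2\otimes g_1+O(\eta_m)\right].
\label{eq:pair}
\end{equation}
Here $g_1$ is the unit vector proportional to $\omega^{p/2}\e^{-pm\omega/U}$, and $g_2(\xi)=\pi^{-1/4}\Delta^{-1/2}\e^{-(\xi-U)^2/2\Delta^2}$. These numbers obey
\begin{equation}
U=\Omega\,[1+O(\varepsilon^2)]\,,\quad
\frac{U_{m+1}}{U_m}=1+O(1/m)\,,\quad
\Delta\sim\frac{\Omega}{\sqrt{\alpha pm}}\,,\quad
\frac{N_m}{N_{m-1}}\sim\Omega^p
\label{eq:params}
\end{equation}
and
\begin{equation}
N_m^2=p!\sqrt\pi\,\gamma_1^2\,\Delta\left(\frac{U}{2pm}\right)^{p+1}U^{p(2m+1)}
\exp\left[-\Ec(U)+O(\varepsilon^2+m\varepsilon^4)\right].
\label{eq:Nm}
\end{equation}
\end{theorem}

\subsection{Dominance of the Two-Particle Contribution}

For a one-particle wave function $\kappa$, write $|\kappa\rangle=a^\dagger(g_1)a^\dagger(\kappa)\vac$.

\begin{lemma}\label{lem:dom}
We have $T^{m+1}\vac=N_m\left[\,|g_2\rangle+O(\eta_m)\right]$. In particular, $\mu_{2m+2}\sim N_m^2$.
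\end{lemma}
\emph{Proof} Let $V_j$ be the $j$-fold commutator of $T_0$ with $V$. It has the form of $V$ with $K$ replaced by $\Ac^jK$, apart from a sign in the annihilation term. Put $b_j=\|\Ac^jK\|$ and $V(s)=\sum_js^jV_j/j!$. As $T_0\vac=0$, the Dyson expansion gives the identity of formal power series
\begin{equation}
\e^{\lambda T}\vac=\sum_{r\ge0}\int_{0<s_1<\dots<s_r<\lambda}d^rs\;V(s_1)\cdots V(s_r)\vac\,.
\end{equation}
By Eq.~\eqref{eq:Vbound}, $\|V_{j_1}\cdots V_{j_r}\vac\|\le2^rr!\,b_{j_1}\cdots b_{j_r}$. The $r$th term is therefore majorized, coefficient by coefficient, by $Y^r$, where $Y=\sum_{k\ge1}y_k\lambda^k$ and $y_k=2b_{k-1}/k!$. If $z_n$ denotes the coefficient of $\lambda^n$ in $\sum_{r\ge1}Y^r$, then
\begin{equation}
\frac{\|T^n\vac-V_{n-1}\vac\|}{n!}\le z_n-y_n=\sum_{k=1}^{n-1}y_kz_{n-k}\,.
\label{eq:renewal}
\end{equation}

We now use a standard argument for rapidly divergent series (compare Ref.~\cite{Bender}). Theorem~\ref{thm:pair} gives $y_k/y_{k-1}\sim ck^{p/\alpha-1}$, and $p/\alpha-1>2$. Multiplying these ratios, we find for large $n$ and $1\le k\le n/2$ that
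\begin{equation}
y_ky_{n-k}\le C\,2^k\binom nk^{1-p/\alpha}y_n\le C\binom nk^{-1}y_n\,.
\end{equation}
Hence $\sum_{k=1}^{n-1}y_ky_{n-k}=O(y_n/n)$. Induction in Eq.~\eqref{eq:renewal} gives $z_n\le Cy_n$, and then $z_n-y_n=O(y_n/n)$. Thus $T^{m+1}\vac=V_m\vac+O(b_m/m)$. The lemma follows from Eq.~\eqref{eq:pair}, because the overlap of $g_1$ and $g_2$ is exponentially small. $\square$

\subsection{Upper Bound for the Second Class}

For the second class, cancellations are essential, and we keep them by working in the time domain. Let $D=i\partial_t$, and let $\Pi_\pm$ be its positive and negative spectral projections. Since $p$ is odd, $[\phi(t),\phi(t')]=\pi BD^p\delta(t-t')$. For $\phi(w)=\int dt\,w\phi$, it follows that
\begin{equation}
[T,\phi(w)]=2\pi B\,\phi(fD^pw)\,,\qquad
\langle0|\phi(t)\phi(w)\vac=\pi B\,(D^p\Pi_+w)(t)\,.
\label{eq:comm}
\end{equation}

\begin{lemma}\label{lem:upper}
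If $f$ is in the second class, then $\mu_n\le C^n(n!)^p$ for all even $n$.
\end{lemma}
\emph{Proof} By Eq.~\eqref{eq:comm}, the frequency-mixing block of the Bogoliubov transformation generated by $T$ is the formal series $Z(\lambda)=\sum_{k\ge1}(i\lambda)^kZ_k/k!$, where
\begin{equation}
Z_k=(2\pi B)^k\,|D|^{p/2}\,\Pi_-\,(fD^p)^{k-1}f\;\Pi_+\,|D|^{p/2}\,.
\end{equation}
For finitely many modes, the vacuum persistence probability is given by the standard formula~\cite{Berezin}
\begin{equation}
|\langle\e^{i\lambda T}\rangle|^2=\exp\left[-\tfrac12\Tr\log(1+Z^*Z)\right].
\label{eq:det}
\end{equation}

This remains true here as an identity of formal series. To see this, compress $A$ and $K$ by the projection onto step functions with steps of width $1/R$ on $[0,R]$. As the integer $R$ increases, these projections are uniformly bounded on each ${\mathfrak h}_n$ and tend strongly to the identity. Each $Z_k$ is a sum of words in $A$, $K$ and their conjugates with at least one factor of type $K$. Each $\mu_n$ is a polynomial in traces of words with at least two such factors. Hence the compressed $Z_k$ converge in Hilbert--Schmidt norm, and every coefficient in Eq.~\eqref{eq:det} converges.

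Write $(fD^p)^{k-1}f=\sum_{l=0}^{p(k-1)}c_l(t)D^l$. In the kernel of $Z_k$, both frequencies are bounded in magnitude by their difference $u$. Therefore
\begin{equation}
\|Z_k\|_{\rm HS}\le C^k\sum_l\left(\int_0^\infty du\,u^{2p+2l+1}|\hat c_l(u)|^2\right)^{1/2}
\le C^k\sum_l\left(\|c_l^{(p+l)}\|+\|c_l^{(p+l+1)}\|\right).
\end{equation}
Each function on the right is a sum of products of $k$ factors $f$, which carry $n=pk$ or $n=pk+1$ derivatives in total. By the Leibniz rule and Eq.~\eqref{eq:analytic}, it is bounded on $(t_-,t_+)$ by
\begin{equation}
\binom{p(k-1)}{l}\sum_{j_1+\dots+j_k=n}n!\prod_{i=1}^k\frac{|f^{(j_i)}|}{j_i!}
\le C^k\,n!\binom{n+k-1}{k-1}\,r(t)^{(p+1)k-n}\,,
\end{equation}
and it vanishes elsewhere. The power of $r(t)$ is nonnegative, so $\|Z_k\|_{\rm HS}\le C^k(k!)^p$.

The right side of Eq.~\eqref{eq:det} is now majorized by $(1-Y^2)^{-1/2}$, and so by $(1-Y)^{-1}$, with $Y=\sum_{k\ge1}C^k(k!)^{p-1}\lambda^k$. There are $2^{n-1}$ compositions of $n$, so its $n$th coefficient is at most $(2C)^n(n!)^{p-1}$ in magnitude. The left side generates the moments of $X-X'$, where $X$ and $X'$ are independent variables with moments $\mu_n$. Since $X'$ has mean zero, Jensen's inequality gives $\mu_n\le{\mathbb E}(X-X')^n$ for even $n$. $\square$

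\subsection{A General Lower Bound}

The matching lower bound needs no analyticity.

\begin{lemma}\label{lem:lower}
If $f\ge0$ is smooth, compactly supported and not identically zero, then $\mu_n\ge(cn)^{pn}$ for all large $n$ divisible by four.
\end{lemma}
\emph{Proof} We create a high frequency particle inside the sampling interval by an operation outside it, using analytic continuation in the manner of Unruh~\cite{Unruh}. Translate the support of $f$ into $t>0$, and let
\begin{equation}
w(z)=\exp\left[-in\log z-(\log z)^2\right].
\end{equation}
Let $w_0$ be its restriction to $t>0$, and let $w_\pm$ be its boundary values on $t<0$ from the upper and lower half-planes. Extended by zero, these are Schwartz functions. Cauchy's theorem gives $\Pi_\pm(w_0+w_\pm)=0$.

The operator $F=-\phi(w_+)$ commutes with $T$ by Eq.~\eqref{eq:comm}. The vector $\psi=F\vac$ equals $\phi(w_0)\vac$, and
\begin{equation}
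\|\psi\|^2\le Cn^p\,,\qquad \|F^*F\vac\|\le Cn^p\e^{2\pi n}\,.
\end{equation}
Moreover $\Pi_+w_0=w_0+\Pi_-w_-$, where $\|D^pw_-\|\le Cn^p\e^{-\pi n}$, while $|D^pw_0|\sim(n/t)^p|w_0|$ on the support of $f$. Thus
\begin{equation}
\langle\psi,T\psi\rangle=2(\pi B)^2\int dt\,f\,|D^p\Pi_+w_0|^2\ge cn^{2p}\,.
\end{equation}
For large even $n$, the Jensen and Cauchy--Schwarz inequalities now give
\begin{equation}
(cn^p)^n\le\langle\psi,T^n\psi\rangle=\langle0|F^*F\,T^n\vac\le Cn^p\e^{2\pi n}\mu_{2n}^{1/2}\,,
\end{equation}
which is the required bound. $\square$

\section{The Tail of the Distribution}
\label{sec:tail}

\subsection{Logarithmic Estimates for the First Class}

Let $f$ be in the first class, with $\Lambda=1$ as before. The spectral measure of $T$ in the unit vector $\Psi_m=T^{m+1}\vac/\sqrt{\mu_{2m+2}}$ is $x^{2m+2}dP(x)/\mu_{2m+2}$. By Lemma~\ref{lem:dom}, $\Psi_m=|g_2\rangle+O(\eta_m)$. Since $\|Ag_1\|\le C(U/m)^p$, Eq.~\eqref{eq:Vbound} gives
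\begin{equation}
U^{-p}\,T|\kappa\rangle=|U^{-p}A\kappa\rangle+O(m^{-p}\|\kappa\|)\,.
\label{eq:reduce}
\end{equation}
We therefore need only one-particle estimates. Those below are proved in Appendix~\ref{appx:res}.

\begin{lemma}\label{lem:res}
There are smooth functions $\kappa$, supported in $[U/2,3U/2]$, with the following properties.

(i) For every $\alpha$, one can arrange that $\|\kappa-g_2\|$ and $\|(U^{-p}A-1)\kappa\|$ are both $O(m^{-1/2})$.

(ii) If $\alpha<4/5$ and $\zeta$ is fixed with $\im\zeta>0$, one can arrange that
\begin{equation}
\|(U^{-p}A-1-\zeta/m)\kappa-g_2\|=o(m^{-1/4})\,,\qquad
\|\kappa\|^2\sim\frac{\pi m^2\rho_m}{\im\zeta}\,,
\end{equation}
where $\rho_m=U/(\sqrt\pi\,pm\Delta)\asymp m^{-1/2}$.
\end{lemma}

By part (i), Eq.~\eqref{eq:reduce} and Chebyshev's inequality, the spectral measure in $\Psi_m$ has mass at least $\frac12$ in an interval $|x/U^p-1|<Cm^{-1/2}$. Put $E_m=\mu_{2m+2}U^{-p(2m+2)}$. This observation and Markov's inequality give, respectively,
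\begin{equation}
P_>\big(U^p[1-Cm^{-1/2}]\big)\ge E_m\,\e^{-C'\sqrt m}\,,\qquad P_>(U^p)\le E_m\,.
\end{equation}
By Eq.~\eqref{eq:Nm}, $\log E_m=-\Ec(U)+O(\log m+m\varepsilon^4)$. Successive values of $U$ differ by a fraction $O(1/m)$, and a fractional change $O(m^{-1/2})$ alters $\Ec(U)$ by $O(\sqrt m)$. As $m\asymp U^\alpha$ and $m\varepsilon^4\asymp U^{5\alpha-4}$, this proves part (b) of Theorem~\ref{thm:main}.

If part (c) were false, Stirling's formula would give $\int_0^\infty x^{2m+2}dP\le m^C\Omega^{2pm}\e^{-2\beta\Omega^\alpha}$. The integral is at least $\frac12\mu_{2m+2}$. Now $u^{2pm}\e^{-2\beta u^\alpha}$ is stationary at $\Omega$, so its logarithm changes by only $O(m\varepsilon^4)$ between $\Omega$ and $U$. Equation~\eqref{eq:Nm} then shows that $\mu_{2m+2}$ exceeds the proposed bound by a factor of at least $\exp(c\,\Omega^{3\alpha-2})$. This contradiction proves part (c).

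\subsection{The Full Asymptotic Formula}

Now let $\alpha<4/5$, and take $\kappa$ from part (ii) of Lemma~\ref{lem:res}, so that $\|\kappa\|\asymp m^{3/4}$. By Eq.~\eqref{eq:reduce},
\begin{equation}
(U^{-p}T-1-\zeta/m)|\kappa\rangle=\Psi_m+o(m^{-1/4})\,.
\end{equation}
For any self-adjoint extension, the operator on the left has an inverse of norm at most $m/\im\zeta$. Hence
\begin{equation}
(U^{-p}T-1-\zeta/m)^{-1}\Psi_m=|\kappa\rangle+o(m^{3/4})\,.
\label{eq:resolvent}
\end{equation}
The norm of $|\kappa\rangle$ is asymptotic to $\|\kappa\|$, because $g_1$ is exponentially small on the support of $\kappa$.

Let $\rho_m\nu_m$ be the distribution of $s=m(T/U^p-1)$ in the state $\Psi_m$. Taking squared norms in Eq.~\eqref{eq:resolvent}, we obtain
\begin{equation}
\int\frac{d\nu_m(s)}{|s-\zeta|^2}\longrightarrow\frac{\pi}{\im\zeta}
=\int\frac{ds}{|s-\zeta|^2}\qquad(\im\zeta>0)\,.
\end{equation}
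Thus the measures $d\nu_m/(1+s^2)$ have bounded mass. A finite measure on the compactified line is determined by its Poisson integral, so they converge weakly to $ds/(1+s^2)$.

By Eq.~\eqref{eq:params}, every large $x$ can be written as $U_m^p(1+s_0/m)$ with $0\le s_0\le C$. Then
\begin{equation}
P_>(x)=E_m\rho_m\int_{s>s_0}\left(1+\frac sm\right)^{-2m-2}d\nu_m(s)
\sim\tfrac12E_m\rho_m\,\e^{-2s_0}\,.
\end{equation}
Here we used the uniform convergence of $(1+s^2)(1+s/m)^{-2m-2}$ to $(1+s^2)\e^{-2s}$ on $s\ge0$, and the absence of atoms in the limiting measure. Since $m\varepsilon^4\to0$, Eq.~\eqref{eq:Nm} yields
\begin{equation}
P_>(x)\sim p!\,\gamma_1^2\,U^{-p}\left(\frac{U}{2pm}\right)^{p+2}\e^{-\Ec(U)-2s_0}\,.
\end{equation}
Finally, $U\sim W$, $pm\sim\alpha\beta W^\alpha$ and $\Ec(W)=\Ec(U)+2s_0+o(1)$. This gives Eq.~\eqref{eq:main} and completes the proof of Theorem~\ref{thm:main}.

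\subsection{The Second Class}

The upper bound in Theorem~\ref{thm:bump} follows from Lemma~\ref{lem:upper}. Indeed $P_>(x)\le(Cn^p/x)^n$ for even $n$, and we choose $n$ close to $(x/\e C)^{1/p}$.

For the lower bound, let $n$ be large and divisible by four. As $f\ge0$, we have $T_0\ge0$. The vector $T^{n/2}\vac$ has at most $n$ particles, so Eq.~\eqref{eq:Vbound} gives $\mu_{n+1}\ge-Cn\mu_n$. By Lemma~\ref{lem:lower},
\begin{equation}
2\int_0^\infty x^{n+1}dP=\int|x|^{n+1}dP+\mu_{n+1}
\ge\mu_n\left(\mu_n^{1/n}-Cn\right)\ge\tfrac12(cn)^{p(n+1)}\,.
\end{equation}
On the other hand, with $x_n=\frac12(cn)^p$,
\begin{equation}
\int_0^\infty x^{n+1}dP\le x_n^{n+1}+\sqrt{\mu_{2n+2}\,P_>(x_n)}\,.
\end{equation}
Lemma~\ref{lem:upper} now gives $P_>(x_n)\ge\e^{-Cn}$. Monotonicity of $P_>$ completes the proof of Theorem~\ref{thm:bump}.

\subsection{Energy Densities}

Let $T_i$ be independent copies of $T$, with $p=3$ and $B=1/(2\pi^2)$. On an inertial worldline, the averaged energy densities of the massless scalar and electromagnetic fields decompose as~\cite{FFR12}
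\begin{equation}
\rho_S=\tfrac12T_1+\tfrac16(T_2+T_3+T_4)\,,\qquad \rho_{EM}=\tfrac13(T_1+\dots+T_6)\,.
\end{equation}
We define them using the same self-adjoint extension for each copy. For the second class, the bounds~\eqref{eq:bump} carry over at once, with different constants.

For the first class with $\alpha<4/5$, the Weibull-type tail~\eqref{eq:main} is subexponential. If independent variables have tails $[c_i+o(1)]\bar F$, with $\bar F$ subexponential and $c_i\ge0$, then their sum has tail $[\sum_i c_i+o(1)]\bar F$~\cite{FKZ}. Therefore
\begin{equation}
{\rm Prob}(\rho_S>x)\sim P_>(2x)\,,\qquad {\rm Prob}(\rho_{EM}>x)\sim6P_>(3x)\,.
\end{equation}

\section{Summary and Discussion}
\label{sec:sum}

We have obtained the probability of a large vacuum fluctuation directly from the spectral measure of the averaged operator. For the sampling functions of Ref.~\cite{FF15}, the prediction made there for $P_>$ is correct when $\alpha<2/3$. This includes the value $1/2$ often used in applications. For $\alpha\ge2/3$ it is an underestimate, and the correction involves the curvature of $f$ at its peak.

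The power $\alpha/3$ is not, however, a general consequence of switching. If $\hat f\ge0$ obeys Eq.~\eqref{eq:f-asy}, then $|f^{(2k)}(0)|=(2\pi)^{-1}\int d\omega\,\omega^{2k}\hat f$ grows as $\Gamma[(2k+1)/\alpha]$, up to geometric factors. Such a function fails to be analytic at its maximum, in the middle of the measurement. When the only singularities are at the switching times, in the sense of Eq.~\eqref{eq:analytic}, the power is $1/3$. A physical interpretation is that a particle of frequency $\omega$, localized near time $t$, contributes about $2\pi Bf(t)\omega^p$ to $T$. Switching produces high frequency particles, but at times when $f$ is too small to register them. Applications of Eq.~\eqref{eq:FF} therefore need to identify a singularity inside the sampling interval. In both classes the decay remains slower than exponential.

Several questions remain open. We have not found the prefactor in Theorem~\ref{thm:main} for $\alpha\ge4/5$, or the sharp coefficient of $x^{1/p}$ in Theorem~\ref{thm:bump}. Our results concern $P_>$, and not pointwise values of a density. We have also not treated spatial averaging, for which the role of switching in Refs.~\cite{FF20,WFS21} should be examined in the same way.

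\appendix

\section{Uniform estimates for the iteration}
\label{appx:iter}

Here we prove Theorem~\ref{thm:pair}. Write $\Ac^jK=(\omega\xi)^{p/2}G_j$ and $u=\omega+\xi$. Then $G_0=q(u)$ and
\begin{equation}
G_{j+1}(\omega,\xi)=\int dX\,q(X)\left[(\omega+X)_+^p\,G_j(\omega+X,\xi)+(\xi+X)_+^p\,G_j(\omega,\xi+X)\right],
\label{eq:rec}
\end{equation}
where $X_+=\max\{X,0\}$. This is a symmetrized form of the recurrence in Ref.~\cite{FF15}. We separate small and large jumps $X$, as in the theory of random walks with stretched exponential steps~\cite{Nagaev}.

\subsection{Small jumps}

Put $h_j(u)=pj\log u-\beta u^\alpha$. We work in the region $u\ge\max\{u_*,\Omega_j/4\}$, where $u_*$ is a large constant. There $j=O(u^\alpha)$. A family $F_j(u)$ belongs to $\Sc^r$ if $|\partial_u^kF_j|\le C_ku^{r-k}$ in this region for every $k\ge0$, uniformly in $j$.

\begin{lemma}\label{lem:small}
There are functions $S_j=h_j+\Theta_j$, with $\Theta_0=0$, $\Theta_{j+1}-\Theta_j\in\Sc^{2\alpha-2}$ and
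\begin{equation}
\Theta_j(u)=\frac{\sigma^2}{2}\sum_{i=1}^jh_i'(u)^2+O(u^{2\alpha-2}+u^{5\alpha-4})\,,
\label{eq:Theta}
\end{equation}
such that, for $u\ge\max\{2u_*,\Omega_{j+1}/2\}$ and $\frac12u^\theta\le\ell\le2u^\theta$,
\begin{equation}
\int_{-\ell}^\ell dX\,q(X)\,(u+X)^p\,\e^{S_j(u+X)}=\e^{S_{j+1}(u)}\left[1+O(u^{-p})\right].
\label{eq:small}
\end{equation}
\end{lemma}
\emph{Proof} Let $q_k$ be the moments of $q$, which vanish for odd $k$. Choose $N\ge4$ with $N(1-\alpha)\ge p$, and define
\begin{equation}
\Fc[S]=\log\left(1+\sum_{k=2}^N\frac{q_k}{k!}\,\e^{-S}\partial_u^k\e^S\right).
\end{equation}
If $S'\in\Sc^{\alpha-1}$, then $\e^{-S}\partial_u^k\e^S\in\Sc^{k(\alpha-1)}$. For large $u_*$ it follows that $\Fc[S]\in\Sc^{2\alpha-2}$ and
\begin{equation}
\Fc[S]=\tfrac12\sigma^2S'^2+O(u^{\alpha-2}+u^{4\alpha-4})\,.
\label{eq:F}
\end{equation}
Since $\ell u^{\alpha-1}$ is bounded, Taylor's theorem also gives
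\begin{equation}
\int_{-\ell}^\ell dX\,q(X)\,\e^{S(u+X)}=\e^{S(u)+\Fc[S](u)}\left[1+O(u^{-p})\right].
\label{eq:Taylor}
\end{equation}
The truncation of the moments at $\pm\ell$ contributes less than any power of $1/u$.

Starting from $\Theta^{(0)}=0$, define
\begin{equation}
\Theta_j^{(n+1)}=\sum_{i=0}^{j-1}\Fc\big[h_{i+1}+\Theta_i^{(n)}\big]\,.
\end{equation}
Changing $S$ by an element of $\Sc^r$, with $r\le\alpha$, changes $\Fc[S]$ by an element of $\Sc^{r+\alpha-2}$. The sum over $i$ raises the order by $\alpha$. Hence $\Theta^{(n)}-\Theta^{(n-1)}\in\Sc^{\alpha-2n(1-\alpha)}$. After finitely many steps we reach a family with
\begin{equation}
\Theta_{j+1}-\Theta_j=\Fc[h_{j+1}+\Theta_j]+O(u^{-p})\,.
\end{equation}
Equation~\eqref{eq:Taylor} with $S=h_{j+1}+\Theta_j$ then gives Eq.~\eqref{eq:small}. As $\Theta-\Theta^{(1)}\in\Sc^{5\alpha-4}$, Eq.~\eqref{eq:Theta} follows from Eq.~\eqref{eq:F}. $\square$

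The bound on the increments gives $|\partial_u^k\Theta_j|\le C_k\,j\,u^{2\alpha-2-k}$. In particular, for $j\ge1$,
\begin{equation}
S_j'(u)=\frac{pj}{u}\left[1-(u/\Omega_j)^\alpha+O(u^{2\alpha-2})\right].
\label{eq:Sprime}
\end{equation}

\subsection{A global bound}

By convexity in $\omega$, $(\omega+X)_+^p+(\xi+X)_+^p\le(u+X)_+^p+X_+^p$. Thus $G_j\le\Gamma(u)$ implies $G_{j+1}\le\Mc\Gamma(u)$, where
\begin{equation}
\Mc\Gamma(u)=\int_{-u}^\infty dX\,q(X)\left[(u+X)^p+X_+^p\right]\Gamma(u+X)\,.
\end{equation}
Put $v_j=\max\{2u_*,0.9\,\Omega_j\}$ and $\Gamma_j(u)=\exp S_j(\max\{u,v_j\})$.

\begin{lemma}\label{lem:global}
Uniformly in $j$, we have $G_j(\omega,\xi)\le C\Gamma_j(u)$. Also, whenever $\ell\ge\frac12u^\theta$,
\begin{equation}
\int_{X>-u,\,|X|>\ell}dX\,q(X)(u+X)^p\,\Gamma_j(u+X)+\int_0^\infty dX\,q(X)X^p\,\Gamma_j(u+X)\le C\Gamma_j(u)\,.
\label{eq:large}
\end{equation}
\end{lemma}
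\emph{Proof} For large $j$, Eq.~\eqref{eq:Sprime} shows that $S_j'\le\frac18\beta\Omega_j^{\alpha-1}$ on $u\ge v_j$, and that $S_j'<0$ on $u\ge2\Omega_j$. For each remaining $j$, $\Gamma_j$ is eventually decreasing. Therefore
\begin{equation}
\Gamma_j(u+X)\le C\e^{\beta X^\alpha/2}\,\Gamma_j(u)\qquad(X\ge0)\,.
\end{equation}
This controls the region $X>0$ in Eq.~\eqref{eq:large}, because $q(X)\le C\e^{-\beta|X|^\alpha}$, and $u\le(2|X|)^{1/\theta}$ when $|X|>\ell$.

For $X<0$, note that $\e^{\beta u^\alpha}\Gamma_j(u)$ is nondecreasing if $u_*$ is large, again by Eq.~\eqref{eq:Sprime}. We also use the inequality
\begin{equation}
x^\alpha+y^\alpha\ge(x+y)^\alpha+(1-\alpha)\min\{x,y\}^\alpha\qquad(x,y>0)
\end{equation}
from Appendix B of Ref.~\cite{FF15}. Together they give
\begin{equation}
q(X)\,\Gamma_j(u+X)\le C\Gamma_j(u)\,\e^{-c\min\{|X|,\,u+X\}^\alpha}\,.
\end{equation}
When $|X|>\ell$, the factor $(u+X)^p$ is polynomially bounded in this minimum. This proves Eq.~\eqref{eq:large}.

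We next show that
\begin{equation}
\Mc\Gamma_j\le(1+Cv_{j+1}^{-p})\,\Gamma_{j+1}\,.
\label{eq:super}
\end{equation}
Suppose that $j$ is large and $u\ge v_{j+1}$, and take $\ell=u^\theta$. Since $v_{j+1}-v_j\asymp v_j^{1-\alpha}\gg v_j^\theta$, we have $u-\ell\ge v_j$, so Eq.~\eqref{eq:small} applies to the small jumps. The rest is at most $C\Gamma_j(u)\le Cu^{-p}\Gamma_{j+1}(u)$.

If $u<v_{j+1}$, take $\ell=v_{j+1}^\theta$. By Eq.~\eqref{eq:Sprime}, $\Gamma_j$ is nondecreasing up to $v_{j+1}+\ell$. The small-jump integral and the bound~\eqref{eq:large} are therefore no larger than at $u=v_{j+1}$, while $\Gamma_{j+1}$ has the same value.

For the finitely many small $j$, the first argument applies at large $u$, and bounded $u$ is covered by increasing $C$. This proves Eq.~\eqref{eq:super}. As $G_0\le C\Gamma_0$ and $\sum_jv_j^{-p}<\infty$, iteration completes the proof. $\square$

\subsection{The estimate near the maximum}

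Fix a large $m$, and let $\ell=\Omega^\theta$, $d=m\ell/\Omega\le\eta_m$ and $J=[0.95\,\Omega,2\Omega]$. By symmetry we may assume $r=\omega/u\le\frac12$. Let $\Nc$ be the operator in Eq.~\eqref{eq:rec} restricted to $|X|\le\ell$.

Starting from $u\in J$, any $m$ such jumps remain in $[0.92\,\Omega,3\Omega]$. There $\Gamma_j=\e^{S_j}$ for $j\le m$, and the preceding lemmas give, for $j<m$,
\begin{equation}
0\le G_{j+1}-\Nc G_j\le C\Omega^{-p}\e^{S_{j+1}}\,,\qquad
\Nc\e^{S_j}\le(1+C\Omega^{-p})\,\e^{S_{j+1}}\,.
\end{equation}
A telescoping sum yields $G_m=\Nc^mG_0+O(m\Omega^{-p}\e^{S_m})$ on $J$.

With $u_i=u+X_1+\dots+X_i$, we have
\begin{equation}
\Nc^mG_0=\int_{[-\ell,\ell]^m}\prod_{i=1}^m\left[dX_i\,q(X_i)\,u_i^p\right]q(u_m)\,Q\,,\qquad
Q=\sum_I\prod_{i\in I}\left(\frac{\omega_i}{u_i}\right)^p\prod_{i\notin I}\left(1-\frac{\omega_i}{u_i}\right)^p.
\label{eq:paths}
\end{equation}
Here $I\subset\{1,\dots,m\}$ lists the steps at which the first frequency changes, and $\omega_i=\omega+\sum_{k\in I,\,k\le i}X_k$. Terms with some $\omega_i\notin(0,u_i)$ are omitted. We claim that, uniformly in the $X_i$,
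\begin{equation}
Q=\e^{-pmr}+O\big((d+1/m)\,\e^{-cmr}\big)\,.
\label{eq:Q}
\end{equation}

If $I$ has $k$ elements, then $\omega_i/u_i=r[1+O(d)]+O(kd/m)$. Fix a small constant $r_0>0$. For $r\ge r_0$, we have $Q\le[r^p+(1-r)^p+Cd]^m\le\e^{-cm}$, which suffices. For $r<r_0$, the term with $k=0$ is $\exp(-pmr[1+O(d+r)])$, which has the form~\eqref{eq:Q}. In any other term, the second product is at most $C^k\e^{-pmr/2}$. Using $\binom mk\le(\e m/k)^k$, we find that these terms sum to at most
\begin{equation}
\e^{-pmr/2}\sum_{k=1}^m\binom mk\left[(Cr)^{pk}+(Ckd/m)^{pk}\right]
\le\e^{-pmr/2}\left[\e^{Cmr^p}-1+Cd^p\right].
\end{equation}
For small $r_0$ this is $O\big((m^{1-p}+d^p)\e^{-cmr}\big)$, which proves the claim.

In Eq.~\eqref{eq:paths}, $q(u_m)=\gamma_1\e^{S_0(u_m)}[1+O(\varepsilon)]$ by Eq.~\eqref{eq:f-asy}. Applying Eq.~\eqref{eq:small} $m$ times, we obtain for $u\in J$ and $\omega\le\xi$
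\begin{equation}
G_m=\gamma_1\e^{S_m(u)}\left[\e^{-pm\omega/u}+O(\eta_m\e^{-cm\omega/\Omega})+O(m\Omega^{-p})\right].
\label{eq:Gm}
\end{equation}

On $J$ we have $-S_m''\asymp m/\Omega^2$, because $(1-\alpha)2^\alpha<1$, and $S_m'''=O(m/\Omega^3)$. Let $U$ be the point where $S_m$ is maximal, and define
\begin{equation}
\Delta^{-2}=-S_m''(U)\,,\qquad
N_m^2=p!\sqrt\pi\,\gamma_1^2\,\Delta\left(\frac U{2pm}\right)^{p+1}U^p\,\e^{2S_m(U)}\,.
\end{equation}
Multiply Eq.~\eqref{eq:Gm} by $(\omega\xi)^{p/2}$, and use $S_m(u)\le S_m(U)-c(u-U)^2/\Delta^2$. The two error terms have norms $O(\eta_mN_m)$ and $O(m^{(p+3)/2}\Omega^{-p}N_m)$. The second is $O(\varepsilon^pN_m)$, since $p\ge3$.

The main term is concentrated, with exponential tails, on $\omega=O(\Omega/m)$ and $u-U=O(\Delta)$. In it we replace $S_m(u)$ by $S_m(U)-(\xi-U)^2/2\Delta^2$, and replace $u$ and $\xi$ by $U$ in the other factors. By Taylor's theorem, the relative error in norm is $O(m^{-1/2})$. The result is $N_m\,g_1(\omega)g_2(\xi)$.

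Outside the region considered, $g_1\otimes g_2$ has exponentially small norm. For $u\notin J$, Lemma~\ref{lem:global} and Eq.~\eqref{eq:Sprime} give $G_m\le C\e^{S_m(U)-c(m+u^\alpha)}$. Adding the region $\omega\ge\xi$ proves Eq.~\eqref{eq:pair}.

It remains to evaluate the parameters. Equation~\eqref{eq:Sprime} gives $U=\Omega[1+O(\varepsilon^2)]$, and then $\Delta^{-2}\sim\alpha pm/\Omega^2$. The other two relations in Eq.~\eqref{eq:params} follow from $S_{m+1}-S_m-p\log u\in\Sc^{2\alpha-2}$ and the bound on $S_m''$. Finally, $h_m'(U)=-\Theta_m'(U)=O(\varepsilon^3)$, so $h_i'(U)=p(i-m)/U+O(\varepsilon^3)$. Equation~\eqref{eq:Theta} gives
\begin{equation}
2\Theta_m(U)=\frac{\sigma^2p^2m^3}{3U^2}+O(\varepsilon^2+m\varepsilon^4)\,.
\end{equation}
Substituting $pm=\alpha\beta U^\alpha[1+O(\varepsilon^2)]$ yields Eq.~\eqref{eq:Nm}. This completes the proof of Theorem~\ref{thm:pair}.

\section{The one-particle resolvent}
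\label{appx:res}

Here we prove Lemma~\ref{lem:res}. Put $y=\xi-U$, and let $\chi$ be smooth, supported in $[-\frac12,\frac12]$, and equal to one near the origin. Given a Schwartz function $\kappa_0(y)$, set $\kappa_1=\chi(y/U)\kappa_0$ and $\kappa=(U/\xi)^{p/2}\kappa_1$. Then
\begin{equation}
(U^{-p}A-1-\zeta/m)\kappa=(\xi/U)^{p/2}\left[q*\kappa_1-(1+\zeta/m)(U/\xi)^p\kappa_1\right].
\label{eq:Akappa}
\end{equation}
The prefactor is bounded for $\xi\le2U$, and the region $\xi>2U$ contributes only $O(\e^{-cU^\alpha}\|\kappa_0\|)$ in norm. Part (i) follows on taking $\zeta=0$ and $\kappa_0=g_2$, because $\|q*\kappa_1-\kappa_1\|\le C\|\kappa_1''\|=O(\Delta^{-2})$ and $\|yg_2\|/U=O(m^{-1/2})$.

For part (ii), Taylor's theorem and the Plancherel formula show that the square bracket in Eq.~\eqref{eq:Akappa} is
\begin{equation}
{\mathcal P}\kappa_1+O\left(\|\partial_y^4\kappa_1\|+\|(y/U)^2\kappa_0\|+m^{-2}\|\kappa_0\|\right),\qquad
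{\mathcal P}=\frac{\sigma^2}{2}\partial_y^2+\frac{py}{U}-\frac\zeta m\,.
\label{eq:Airy}
\end{equation}
We solve ${\mathcal P}\kappa_0=g_2$ on the whole line by writing $\kappa_0(y)=(2\pi)^{-1/2}\int dt\,\e^{-iyt}w(t)$. The function corresponding to $g_2$ is $\check g(t)=\pi^{-1/4}\Delta^{1/2}\e^{-\Delta^2t^2/2}$. The equation becomes $w'=i\Phi'w+(iU/p)\check g$, and has the solution
\begin{equation}
w(t)=\frac{iU}{p}\int_{-\infty}^tdt'\,\e^{i\Phi(t)-i\Phi(t')}\check g(t')\,,\qquad
\Phi(t)=\frac Up\left(\frac{\sigma^2t^3}{6}+\frac{\zeta t}{m}\right).
\end{equation}

As $\varepsilon\Delta\asymp\sqrt m$, we have $|w(t)|\le CU\Delta^{-1/2}\e^{-c|t|/\varepsilon}$. The source $\check g$ is concentrated on $t'=O(1/\Delta)$, where $\Phi(t')=O(m^{-1/2})$. Dominated convergence in the variable $t/\varepsilon$ therefore gives
\begin{equation}
\|\kappa_0\|^2\sim\frac{U^2}{p^2}\left(\int dt\,\check g\right)^2\int_0^\infty dt\,\e^{-2Ut\im\zeta/(pm)}
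=\frac{\sqrt\pi\,Um}{p\Delta\im\zeta}=\frac{\pi m^2\rho_m}{\im\zeta}\,.
\label{eq:norm}
\end{equation}
The same bound on $w$ shows that $\|\partial_y^k\kappa_0\|=\|t^kw\|=O(\varepsilon^km^{3/4})$. Differentiating the equation for $w$, and using $1/U\asymp\varepsilon/m$, we also find
\begin{equation}
\|(y/U)^2\kappa_0\|=U^{-2}\left\|(i\Phi''-\Phi'^2)w+\frac Up(i\check g'-\Phi'\check g)\right\|
=O\left(m^{-1/4}(\varepsilon^2+m\varepsilon^4)+m^{-1/2}\right).
\label{eq:y2}
\end{equation}

Since $\alpha<4/5$, we have $m\varepsilon^4\to0$, so each error term in Eq.~\eqref{eq:Airy} is $o(m^{-1/4})$. Commuting ${\mathcal P}$ with the cutoff gives ${\mathcal P}\kappa_1=\chi g_2+O(\varepsilon^2m^{-1/4})$, and $(\xi/U)^{p/2}\chi g_2=g_2+O(m^{-1/2})$. This proves the first assertion of part (ii). Finally, $\|\kappa-\kappa_0\|\le C\|(y/U)\kappa_0\|=o(m^{3/4})$, by Eq.~\eqref{eq:y2} and the Cauchy--Schwarz inequality. The second assertion then follows from Eq.~\eqref{eq:norm}.

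\end{document}
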